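# On-axis and near-axis scattering of scalar fields by charged rotating black holes: the complete glory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive from the partial-wave series, with error bounds, the high-frequency scattering amplitude of a massless scalar field on any subextremal Kerr-Newman black hole. For on-axis incidence the result covers all angles outside a forward cone. Near the backward direction it also covers tilted beams, and gives the glory as a coherent sum of frame-dragged, astigmatic Bessel patterns. We prove that the glory fringes widen with spin and charge, that the on-axis peak never cancels at high frequency, and that it is non-monotonic in both parameters on every interval of length of order $1/\omega$. We also prove that the series reduction method converges at every frequency and angle of incidence.

## 1. Introduction

Black holes (BHs) are now observed through the gravitational waves of their mergers [1] and through images of their shadows [2]. Both probe the region where light can orbit the hole. In wave scattering this region produces the glory, a bright diffraction pattern around the backward direction [3,4].

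For static BHs, the effect of rays that circle the hole has been described by orbiting approximations [5] and by Regge poles [6]. Interference with the first winding ray has been noted as a correction to the backward intensity [7].

For Kerr BHs, Glampedakis and Andersson [8] found numerically that frame dragging displaces the glory of an inclined beam. Dolan [9] adapted the glory formula to on-axis gravitational waves, and Braga and Jimenez [10] studied the associated echoes. In ray optics, the point caustics of a static BH are known to open into astroids [11]. Similar unfolded glories occur in acoustics and optics [12].

Leite, Benone and Crispino [13] computed the on-axis scalar cross section of Kerr-Newman BHs numerically, for $\omega M\le3$. They found that the fringes widen with the spin $a$ and the charge $Q$. They also found that the glory peak oscillates with $a$ and $Q$, which the one-ray glory formula does not reproduce. Later numerical work treats arbitrary incidence [14] and charged massive fields [15]. Whether the reduced series of Ref. [14] converges for a rotating BH was left open there. To our knowledge, no formula with a controlled error is available for the glory of a rotating BH, on or off the axis.

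In this Letter we obtain such a formula, without expanding in $a$ or $Q$, for tilts up to order $(\omega M)^{-1/2}$. Section 2 sets up the field equations. Section 3 introduces the amplitude and proves the properties of null geodesics that we need. Section 4 contains the asymptotic estimates, Sec. 5 the main theorems, and Sec. 6 our final remarks. The Appendix settles the convergence question. We set $c=G=1$ and assume $a\ge0$ and $d^2\equiv M^2-a^2-Q^2>0$.

## 2. Scalar field in the Kerr-Newman spacetime

Let $\varrho^2=r^2+a^2$ and $\Delta=(r-M)^2-d^2$, so that the event horizon is at $r_+=M+d$. In Boyer-Lindquist coordinates the wave equation has solutions $\psi(r)Z_{lm}e^{-i\omega t}$. The spheroidal harmonics $Z_{lm}=S_{lm}(\theta)e^{im\phi}$ are orthonormal on the unit sphere and obey

$$PZ_{lm}=b^2Z_{lm},\qquad P=-\omega^{-2}\nabla^2+a^2\sin^2\theta. \tag{1}$$

We label the modes by $b$ and $L=m/\omega$. With $dz=dr/\Delta$, the radial equation is

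$$\psi_{zz}+\omega^2V\psi=0,\qquad V=(\varrho^2-aL)^2-\Delta\,(b^2-2aL). \tag{2}$$

At the horizon $\psi\propto e^{-i\kappa z}$, with $\kappa=\omega(r_+^2+a^2-aL)$. At infinity $\varrho\psi\propto e^{-i\omega r_\star}+\mathcal Re^{i\omega r_\star}$, where $dr_\star=\varrho^2dz$. The coefficient $\mathcal R$ is finite by real-frequency mode stability [16]. Flux conservation gives $|\mathcal R|\le1$ when $\kappa\ge0$.

## 3. Scattering cross section

For incident direction $\mathbf k_0$ and outgoing direction $\mathbf k$, we have $d\sigma/d\Omega=|f|^2$, with [8,14]

$$f=\frac{2\pi}{i\omega}\sum_{l,m}Z_{lm}(\mathbf k)Z^*_{lm}(\mathbf k_0)\left[(-1)^{l+1}\mathcal R_{lm}-1\right]. \tag{3}$$

The series is understood as a distribution in $\mathbf k$. Its last term is supported at $\mathbf k_0$, and $Z_{lm}$ has parity $(-1)^l$. Away from the forward direction, therefore,

$$f=\frac{2\pi i}{\omega}\sum_{l,m}\mathcal R_{lm}Z_{lm}(\mathbf x)Z^*_{lm}(\mathbf y),\qquad \mathbf x=-\mathbf k,\quad \mathbf y=\mathbf k_0. \tag{4}$$

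Let $\vartheta$ and $\gamma$ be the polar angles of $\mathbf x$ and $\mathbf y$, and let $\phi$ be their relative azimuth. For on-axis incidence, $\gamma=0$ and the scattering angle is $\theta=\pi-\vartheta$.

### 3.1. Geodesic scattering

For $L=0$ we have $V=\Delta(B^2-b^2)$, where $B=\varrho^2/\sqrt\Delta\ge r^2/(r-M)\ge4M$. A ray arriving parallel to the axis with impact parameter $b>b_c=\min B$ turns at the largest zero $r_0$ of $V$. Its deflection $\Theta(b)$ is fixed by

$$F(\pi+\Theta)=b\tau,\qquad \tau=2\int_{r_0}^\infty\frac{dr}{\sqrt V},\qquad F(\theta)=\int_0^\theta w\,d\alpha. \tag{5}$$

Here $w=b/p$ and $p(\alpha)=\sqrt{b^2-a^2\sin^2\alpha}$, so $1\le w^2\le16/15$. The glory rays $b_n$ and their strengths $A_n$ are defined by

$$\Theta(b_n)=(2n-1)\pi,\qquad A_n=\frac{2\pi b_n^2}{|\Theta'(b_n)|},\qquad n\ge1. \tag{6}$$

**Proposition.**

(i) *$\Theta'<0$, and $\Theta$ maps $(b_c,\infty)$ onto $(0,\infty)$. In particular, there are no rainbows.*

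(ii) *$A_n\le3.56\,e^{-2.24(n-1)}A_1$. Hence $\sum_{n\ge2}\sqrt{A_n}<0.92\sqrt{A_1}$.*

(iii) *At fixed $\Theta\ge\pi$, we have $\partial b/\partial a^2<0$ and $\partial b/\partial Q^2<0$.*

*Proof.* Put $v=\ln B$ and $ds=dr/\sqrt\Delta$. Then $v_s=2r\sqrt\Delta/\varrho^2-(r-M)/\sqrt\Delta$, and differentiation gives

$$2v_{ss}+v_s^2=1+\frac{4a^2}{B^2}+\frac{3d^2}{\Delta}. \tag{7}$$

Thus $B$ has a single critical point, which is a nondegenerate minimum. Outside it we use $v$ as coordinate, and define

$$\Gamma=\frac{v_s^2}{1-a^2/B^2},\qquad H=1-\frac{a^2}{B^2}-v_s^2 .$$

By Eq. (7), $H_v+H=-3a^2/B^2-3d^2/\Delta<0$. So $BH$ decreases to its limit $4M$, and $B(1-\Gamma)$ is positive and decreasing.

The condition $v_s\ge0$ implies $2\Delta\ge r(r-M)$. Hence $r-M\ge2d$ and $\Delta\ge3d^2$, so Eq. (7) gives $2v_{ss}\le9/4$. Together these facts yield

$$0<1-\Gamma\le\Gamma_v\le12/5. \tag{8}$$

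For $\rho=\Gamma^{-1/2}$ it follows that $-\rho_v\ge\rho-1>0$.

(i) The substitution $B=b/\sin\alpha$ turns Eq. (5) into

$$F(\Theta)=2\int_0^{\pi/2}(\rho-1)\,w\,d\alpha. \tag{9}$$

Let $Y=-b\Theta'$. Since $-b\,\partial_bw=(w^2-1)w$,

$$w(\Theta)Y=2\int_0^{\pi/2}(-\rho_v)w\,d\alpha+2\int_0^{\pi/2}(\rho-1)(w^2-1)w\,d\alpha-\int_0^\Theta(w^2-1)w\,d\alpha .$$

By Eq. (9), each of the last two terms is at most $1/15$ of the first in magnitude, and they have opposite signs. Therefore

$$1.80\,D\le Y\le2.204\,D,\qquad D=\int_0^{\pi/2}(-\rho_v)\,d\alpha>0. \tag{10}$$

Finally, $\tau$ diverges as $b\to b_c$, and $\rho\to1$ as $b\to\infty$.

(ii) Let $\Gamma_0$ be the value of $\Gamma$ at the turning point, and let $t=v-\ln b$. Then

$$D=\frac12\int_{\Gamma_0}^1\frac{\Gamma^{-3/2}\,d\Gamma}{\sqrt{e^{2t}-1}} .$$

Integrating Eq. (8) gives $\frac56(\Gamma-\Gamma_0)\le e^{2t}-1\le2(\Gamma-\Gamma_0)/(1-\Gamma)^2$. Hence

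$$\frac{\sqrt{1-\Gamma_0}-\Gamma_0\operatorname{arccosh}\Gamma_0^{-1/2}}{\sqrt2}\le\Gamma_0D\le\sqrt{\tfrac65(1-\Gamma_0)} .$$

If $\Theta\ge\pi$, Eq. (9) forces $\rho>2$ at the turning point, so $\Gamma_0<1/4$. In this range the left side is decreasing and exceeds $0.379$. Thus

$$0.68\le\Gamma_0Y\le2.42\sqrt{1-\Gamma_0}.$$

It follows that $d\Gamma_0/d\Theta=-\Gamma_v/Y\le-0.357\,\Gamma_0$. So $\Gamma_0$ shrinks by at least the factor $e^{-2.24}$ per winding. Since $A_n=2\pi b_n^3/Y(b_n)$ and $b_n\le b_1$, we obtain (ii).

(iii) Write $\tau=2\int_0^\infty V(r_0+x)^{-1/2}dx$. A variation $\dot V$ at fixed $b$ changes $V(r_0+x)$ by

$$\dot V(r)-\dot V(r_0)\,V'(r)/V'(r_0). \tag{11}$$

Because $V'''=24r>0$ and $V$ has a minimum below $r_0$, we have $V'(r)>V'(r_0)>0$ for $r>r_0$. For $Q^2$, $\dot V=-b^2$, so (11) is positive. For $a^2$, $\dot V=2\varrho^2-b^2$, so (11) is positive provided $b^2\ge2\varrho_0^2$.

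Suppose instead that $b^2<2\varrho_0^2$. Then $q\equiv1-\Delta_0/\varrho_0^2<1/2$, which implies $r_0>(2+\sqrt2)M$. The function $(\varrho^2-\Delta)/\varrho$ increases with $r$. With $u=\varrho_0/\varrho$ this gives

$$\frac{\varrho_0^2V}{b^2\varrho^4}\ge1-u^2-q(1-u^3)\ge\frac{1-u}2 .$$

Using $dr\le(\varrho_0/r_0)\,d\varrho$, we find $b\tau\le4\sqrt2\,\varrho_0/r_0<2\pi$, and so $\Theta<\pi$.

For $\Theta\ge\pi$, therefore, $\tau$ has negative derivatives in $a^2$ and $Q^2$, while $F$ increases with $a^2$. Equation (5) and part (i) give (iii). ∎

### 3.2. Glory scattering

The usual glory formula [4] is $d\sigma/d\Omega\approx\omega A_1J_0^2(\omega b_1\sin\theta)$. To go beyond it we need the radial action $W$ and the angular action $I$, the latter to second order in $L$:

$$W=\lim_{r\to\infty}\left[\int_{r_0}^r\frac{\sqrt V}{\Delta}dr-r_\star\right],\qquad
I=\frac2\pi\int_0^{\pi/2}\left[p-\frac{L^2}{2\sin^2\alpha}\left(\frac1p-\frac1b\right)\right]d\alpha. \tag{12}$$

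Let $\Psi_n(b,L)=2W+2\pi nI$. At $L=0$,

$$\partial_b\Psi_n=F(2\pi n)-F(\pi+\Theta). \tag{13}$$

This vanishes only for $n\ge1$ and $b=b_n$, where $\partial_b^2\Psi_n=|\Theta'|$. At the point $(b_n,0)$ we define

$$\Phi_n=\Psi_n,\qquad
\varphi_n=-\partial_L\Psi_n=2a\int_{r_0}^\infty\frac{2Mr-Q^2}{\Delta\sqrt V}\,dr,\qquad
\chi_n=\partial_L^2\Psi_n-\frac{(\partial_b\partial_L\Psi_n)^2}{\partial_b^2\Psi_n}. \tag{14}$$

These are the eikonal, the frame-dragging angle and the astigmatism of the $n$th glory ray.

A general on-axis ray has eikonal $\Phi(\Theta)=2W+\int_0^{\pi+\Theta}p\,d\alpha$. This expression is stationary in $b$, so

$$\Phi_{n+1}-\Phi_n=\int_{(2n-1)\pi}^{(2n+1)\pi}\sqrt{b(\Theta)^2-a^2\sin^2\Theta}\;d\Theta. \tag{15}$$

By part (iii) of the Proposition, these delays have negative derivatives in $a^2$ and in $Q^2$.

For small $L$, the nondegenerate double zero of $V$ persists on an analytic curve $b=b_c(L)$. We put $\delta=b-b_c(L)$. The elliptic integral $\tau$ has its standard logarithmic singularity there:

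$$2\,\partial_bW=U_1\ln\delta+U_2, \tag{16}$$

with $U_1>0$ and $U_2$ analytic in $(b,L)$. In particular, $A_n$ is comparable to $b_n-b_c$.

## 4. Asymptotic methods

From now on $M=1$ and $h=1/\omega$. All estimates are uniform on compact sets of subextremal $(a,Q)$. The symbol $O(h^\infty)$ means smaller than every power of $h$.

### 4.1. Reflection coefficients

**Lemma 1.** (a) *Let $L$ be small, $b$ bounded, and $|\delta|\ge C_1h\ln(1/h)$ with $C_1$ large. Then*

$$\mathcal R=-ie^{2i\omega W}+O(h/\delta)\quad(\delta>0),\qquad \mathcal R=O(h/|\delta|)\quad(\delta<0).$$

*If $\delta$ is negative and bounded away from zero, then $\mathcal R=O(h^\infty)$.*

(b) *Let $b\ge b_0$ with $b_0$ large, or let $\kappa\le0$. As $\omega b\to\infty$,*

$$\mathcal R\sim-ie^{2i\omega W}\Big[1+\sum_{j\ge1}c_j(\omega b)^{-j}\Big],$$

*with $c_j$ smooth in $1/b$ and $L/b$.*

*Proof.* For $\delta<0$, $V$ is positive and the Liouville-Green theorems apply (Ref. [17], Chs. 6 and 10). For small $|\delta|$, near its minimum $r_m$, $V$ is comparable to $(r-r_m)^2+|\delta|$. The error-control integral is therefore $O(1/|\delta|)$, which gives the claims for $\delta<0$.

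In the other cases there is a single barrier. Indeed, $V'''>0$ allows at most one maximum followed by one minimum $r_m$. In case (b), Eq. (1) gives $b\ge|L|$, and also $b^2-2aL\ge(L-a)^2>0$ if $\kappa\le0$. Hence $V'(r_+)<0$. Moreover, $V$ is negative at $r=b/2$ if $b$ is large, and just beyond the zero of $\varrho^2-aL$ if $\kappa\le0$. Denote the barrier by $(r_1,r_0)$.

We first show that $j=\operatorname{Re}(\psi^*\psi_z)$ is positive at $r_m$. Normalize $|\psi|=1$ at the horizon, so that $\operatorname{Im}(\psi^*\psi_z)=-\kappa$. Inside the barrier,

$$j_z=|\psi_z|^2+\omega^2|V||\psi|^2\ge2\omega\sqrt{|V|}\sqrt{j^2+\kappa^2}. \tag{17}$$

If $\kappa=0$, the barrier starts at the horizon, where $j=0$, and positivity follows.

Otherwise let $V_1$ be the maximum of $V$ on $[r_+,r_1]$. In all our cases $\omega^2V_1=O(\kappa^2)$. Put $\mathcal E=|\psi_z|^2+\omega^2V|\psi|^2$. Then $\mathcal E/V$ decreases while $V$ rises, and $\mathcal E$ decreases while $V$ falls. So $\mathcal E\le2\omega^2V_1$ up to $r_1$.

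It follows that $\psi_z=O(|\kappa|)$ there, and that $|\psi|\le2$ at the last point where $V=V_1/2$. That point is at a bounded $z$-distance from $r_1$. This holds by compactness in (a), and in (b) because $|V'|$ is comparable to $b^2$ on $[r_+,r_1]$. Hence $|j(r_1)|/|\kappa|=O(1+|\kappa|)$.

By Eq. (17), $\operatorname{arsinh}(j/|\kappa|)$ increases between $r_1$ and $r_m$ by at least $2\omega\int\sqrt{|V|}\,dz$. This exceeds a constant times $\omega\delta$ in (a), and a constant times $\omega b$ in (b). Thus $j(r_m)>0$.

On $[r_m,\infty)$, Olver's turning-point theorems (Ref. [17], Ch. 11) provide two real solutions of Ai and Bi type. At $r_m$ their logarithmic derivatives are asymptotic to $+\omega\sqrt{|V|}$ and $-\omega\sqrt{|V|}$, respectively. Since $j>0$, the Bi part of $\psi$ there is at most twice the Ai part in modulus. The Bi coefficient is therefore exponentially small in the barrier action. The Ai solution gives $\mathcal R\approx-ie^{2i\omega W}$.

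In (a), the rescaling $r-r_m=\sqrt\delta\,t$ produces a problem with large parameter $\omega\delta$ and an error-control function of uniformly bounded variation. The error is thus $O(h/\delta)$. In (b), the rescaling $r=bt$ produces the large parameter $\omega b$ and coefficients smooth in $1/b$ and $L/b$. Olver's expansion to all orders then applies. ∎

### 4.2. Large impact parameters

**Lemma 2.** *Given $\theta_0>0$, take $b_0$ large enough. For any incidence, the modes $b\ge b_0$, selected by a smooth cutoff, contribute $O(h^\infty)$ to Eq. (4) at scattering angles $\ge\theta_0$.*

*Proof.* Split these modes smoothly into dyadic blocks $b\sim\Lambda$, and put $h_\Lambda=h/\Lambda$. The rescaling used in Lemma 1(b) gives

$$2\omega W=h_\Lambda^{-1}\left[-\pi b/\Lambda+O(1/\Lambda)\right]+\text{const}, \tag{18}$$

where the remainder bound holds for all derivatives in $(b/\Lambda,L/\Lambda)$.

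We use two standard facts. Smooth compactly supported functions of the commuting operators $P/\Lambda^2$ and $-ih_\Lambda\partial_\phi$ are semiclassical pseudodifferential operators (Ref. [18], Ch. 8). For a self-adjoint operator $T$ of this kind, $e^{iT/h_\Lambda}$ is a Fourier integral operator that quantizes the Hamiltonian flow of its symbol (Ref. [19], Chs. 10–11).

By Lemma 1(b) and Eq. (18), each block is such an operator, up to $O(h_\Lambda^\infty)$. Its canonical map is within $O(1/\Lambda)$ of the geodesic flow of the sphere for time $\pi$, which is the antipodal map. Its kernel is therefore $O(h_\Lambda^\infty)$ when $\mathbf x$ is at distance at least $\theta_0$ from $-\mathbf y$. Summing over $\Lambda$ completes the proof. ∎

### 4.3. Spheroidal harmonics

Let $E_m(X)$ be Olver's envelope of $J_{|m|}(X)$ [17,20]. It is $O\big((1+|m|^{1/3}+|X^2-m^2|^{1/4})^{-1}\big)$ for $X\ge|m|$, and comparable to $|J_m|$ for smaller $X$. Consequently

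$$\sum_m\ \sup_{|X'-X|\le K}E_m(X')^2=O(K),\qquad K\ge1. \tag{19}$$

Define

$$\zeta(\theta)=\int_0^\theta p\,d\alpha,\qquad \xi(\theta)=\zeta+\frac{L^2}2\int_0^\theta\left(\frac p{\zeta^2}-\frac1{p\sin^2\alpha}\right)d\alpha .$$

**Lemma 3.** *Let $b$ lie in a compact subset of $(a,\infty)$, let $m=O(h^{-1/2})$, and let $\theta\le\pi-\theta_0$. Then $I(b,L)=h(l+\frac12)+O(h^2)$ and, up to sign,*

$$S_{lm}=\left(\frac{b}{2\pi h\,\partial_bI}\,\frac{\xi}{\xi'\sin\theta}\right)^{1/2}\left[J_m(\omega\xi)+O(h)E_m(\omega\xi)\right]. \tag{20}$$

*Proof.* We use a truncated form of the transformation of Ref. [20]. By construction,

$$\xi'^2(1-L^2/\xi^2)=p^2-L^2/\sin^2\theta+O(L^4),$$

uniformly down to $\theta=0$, and $L^4=O(h^2)$. The substitution $S=(\xi/\xi'\sin\theta)^{1/2}u(\xi)$ therefore gives

$$u''+u'/\xi+(\omega^2-m^2/\xi^2)u=O(1)\,u .$$

The squared Bessel modulus is $O(|X^2-m^2|^{-1/2})$. So the Volterra equation for the regular solution has a kernel of weighted norm $O\big(h\int\xi\,|\xi^2-L^2|^{-1/2}d\xi\big)=O(h)$. This gives the bracket in Eq. (20), and the corresponding estimate for $u'$.

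At the equator either $S$ or $S'$ vanishes. The Debye phase there is $\omega(\xi+L^2/2\xi)-|m|\pi/2-\pi/4+O(h)$. Equating it to $(l-|m|)\pi/2$ gives the quantization rule, with $I$ as in Eq. (12). The normalization follows from $\int_0^XtJ_m^2\,dt=X/\pi+O(1+m^2/X)$ and one integration by parts against the even weight $\xi'^{-2}$. ∎

### 4.4. Sum over windings

Assume that either $\gamma=0$, or $\gamma,\vartheta=O(h^{1/2})$. By Lemma 2 we may take $b$ bounded.

Modes with $|m|>C_2h^{-1/2}$, for large $C_2$, are negligible. Indeed, with $t=\ln\tan(\theta/2)$, Eq. (1) reads $S_{tt}=(m^2-\omega^2p^2\sin^2\theta)S$. Hence $|S|$ grows at least like $e^{|m|t/2}$ while $b\sin\theta\le|L|/2$. So $S_{lm}(\gamma)=O(h^\infty)$, while $\mathcal R$ is bounded by flux conservation or by Lemma 1(b).

For the remaining modes we insert Lemmas 1(a) and 3, and use $|\mathcal R|\le1$ when $|\delta|=O(h\ln\omega)$. At fixed $m$ the eigenvalues $b$ have spacing of order $h$, so $\sum_l\min(1,h/|\delta|)=O(\ln\omega)$. Equation (19) controls the sum over $m$. Poisson summation in $l$, a standard step in semiclassical scattering [21], then gives

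$$f=\omega\sum_{n\in\mathbb Z}(-1)^n\sum_me^{im\phi}\int\varsigma\,g_m\,e^{i\omega\Psi_n(b,L)}\,b\,db+O(\ln\omega). \tag{21}$$

Here $\varsigma$ is a smooth cutoff to $\delta\gtrsim h\ln\omega$ and $b\lesssim b_0$. The amplitude $g_m$ is the product of the values of $(\xi/\xi'\sin\theta)^{1/2}J_m(\omega\xi)$ at $\vartheta$ and at $\gamma$. For $\gamma=0$ only $m=0$ occurs, and the error gains a factor $(1+\omega\vartheta)^{-1/2}$.

## 5. Results

Near the pole we regard $\mathbf x$ and $\mathbf y$ as plane vectors of lengths $\vartheta$ and $\gamma$. Let $\mathbf x_n$ be $\mathbf x$ rotated by $-\varphi_n$, and let $\mathbf e$ be the unit vector at angle $\alpha$ from $\mathbf y$. Define

$$\mathcal J(\mathbf X,\eta)=\frac1{2\pi}\int_0^{2\pi}e^{i\mathbf X\cdot\mathbf e+i\eta\sin^2\alpha}\,d\alpha .$$

This is the diffraction integral of an astigmatic glory (cf. Ref. [12]). For $\eta=0$ it equals $J_0(|\mathbf X|)$.

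**Theorem 1 (glory).** *There is $c>0$ such that, for every $C$ and uniformly for $\gamma,\vartheta\le C\omega^{-1/2}$,*

$$\boxed{f=e^{i\pi/4}\sum_{n\ge1}(-1)^n\sqrt{\omega A_n}\;e^{i\omega\Phi_n}\,\mathcal J\!\left(\omega b_n(\mathbf x_n-\mathbf y),\ \tfrac12\omega b_n^2\chi_n\gamma^2\right)+O(\omega^{1/2-c}).} \tag{22}$$

*For $\gamma=\vartheta=0$ the error is $O(\ln\omega)$.*

*Proof.* Split Eq. (21) smoothly into dyadic zones in $\delta$. Each $b$-derivative of $g_m$ costs $O(h^{-1/2})$, and sums over $m$ are bounded with Eq. (19).

*Non-stationary terms.* By Eqs. (13) and (16), in each zone all but boundedly many $n$ obey $|\partial_b\Psi_n|\gtrsim|n-n_\delta|\ge1$, for some $n_\delta=O(1+|\ln\delta|)$. Two integrations by parts bound their sum by $O(h/\delta+\delta)$. The total over all zones is $O(1)$.

*High windings.* For the other $n$, we have $|\partial_b\Psi_n|\gtrsim|b-b_n(L)|/\delta$, where $b_n(L)=b_n+O(L)$ is the stationary point. Fix $0<\epsilon\ll\epsilon_1\ll1$. Repeated integration by parts restricts the integral to $|b-b_n(L)|\le h^{-\epsilon}(h\delta)^{1/2}$, up to $O(h^\infty)$.

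By Eq. (19), the zone then contributes $O(h^{-1/2-2\epsilon}\delta^{1/2})$. The zones with $\delta\le h^{\epsilon_1}$ thus total $O(h^{-1/2+\epsilon_1/2-2\epsilon})$. The corresponding terms of Eq. (22) obey the same bound, because $A_n$ is comparable to $b_n-b_c$.

*Remaining windings.* There are $O(\ln\omega)$ of these. We write $h^{s-}$ for $h^{s-O(\epsilon_1)}$. Put $b=b_n+h^{1/2}u$ and $m=h^{-1/2}\mu$, with smooth cutoffs to $|u|\le h^{-\epsilon}$ and to bounded $\mu$. With errors $O(h^{1/2-})$ in $f/\sqrt\omega$, we may replace $g_m$ by $J_m(\omega b\vartheta)J_m(\omega b\gamma)$, and $\omega\Psi_n$ by

$$\omega\Phi_n-m\varphi_n+\tfrac12\Psi_{bb}u^2+\Psi_{bL}u\mu+\tfrac12\Psi_{LL}\mu^2 .$$

To sum over $m$, write any smooth compactly supported factor as $G(\mu)=\int\hat G(t)e^{it\mu}dt$. The factor $e^{it\mu}$ rotates $\mathbf x_n$ by the angle $th^{1/2}$, which displaces it by $th^{1/2}\mathbf x_n^\perp+O(t^2h^{3/2})$. Graf's addition theorem therefore gives

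$$\sum_mG(\mu)e^{im(\phi-\varphi_n)}J_m(\omega b\vartheta)J_m(\omega b\gamma)
=\oint\frac{d\alpha}{2\pi}\,e^{i\omega b\,\mathbf e\cdot(\mathbf x_n-\mathbf y)}G(\mu_\alpha)+O\Big(h^{1/2}\!\int t^2|\hat G|\,dt\Big),$$

where $\mu_\alpha=h^{-1/2}b\,\mathbf e\cdot\mathbf x_n^\perp$. In our case the error is $O(h^{1/2-})$, and we may set $b=b_n$ in $\mu_\alpha$.

Put $\mathbf X=\omega b_n(\mathbf x_n-\mathbf y)$. The $u$-integral is now Gaussian. It yields the prefactor in Eq. (22), multiplied by

$$\oint\frac{d\alpha}{2\pi}\,e^{i\mathbf X\cdot\mathbf e}\exp\left\{\frac i2\left[\Psi_{LL}\mu_\alpha^2-\frac{\left(\Psi_{bL}\mu_\alpha+h^{1/2}\mathbf X\cdot\mathbf e/b_n\right)^2}{\Psi_{bb}}\right]\right\}.$$

Setting $\mathbf x_n=\mathbf y$ in the second exponential turns this integral into $\mathcal J$. That step changes the exponential by $O(h^{1/2-}|\mathbf X|)$ in the $C^1$ norm. Van der Corput's lemma supplies a factor $(1+|\mathbf X|)^{-1/2}$, and $|\mathbf X|=O(h^{-1/2})$. The change in the integral is thus $O(h^{1/4-})$, which proves Eq. (22).

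If $\gamma=\vartheta=0$, then $g_0=1$. Ordinary stationary phase applies in each zone, with large parameter $\omega\delta$. Its errors in $f$ are $O((\omega\delta)^{-1/2})$, and they sum to $O(1)$. The rays excluded by $\varsigma$ total $O(\sqrt{\ln\omega})$, so the error of Eq. (21) dominates. ∎

**Theorem 2 (other angles).** *Let $\gamma=0$ and $\theta_0\le\theta\le\pi-1/\omega$. Let $\Theta_1,\Theta_2,\Theta_3,\dots$ be the sequence $\theta,\,2\pi-\theta,\,2\pi+\theta,\dots$ Then*

$$f=\sum_{j\ge1}(-i)^j\left(\frac{b}{|\Theta'|\sin\theta}\right)^{1/2}_{\Theta_j}e^{i\omega\Phi(\Theta_j)}
+O\!\left(\frac{\ln\omega}{(\omega\sin\theta)^{1/2}}+\frac{\omega^{1/2}}{(\omega\sin\theta)^{3/2}}\right). \tag{23}$$

*Proof.* In Eq. (21) insert

$$J_0(X)=(2\pi X)^{-1/2}\sum_\pm e^{\pm i(X-\pi/4)}\left[1+O(1/X)\right],$$

whose remainders keep their size under $X\partial_X$. The phases are $\Psi_n\pm\zeta(\vartheta)$, with $b$-derivatives $F(2\pi n\pm\vartheta)-F(\pi+\Theta)$. Their stationary points are the rays $\Theta_j$. There the second derivative is $w|\Theta'|$, which is positive by the Proposition. Stationary phase in each zone, as at the end of the previous proof, gives Eq. (23). ∎

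The two theorems overlap for $\omega^{-1}\ll\vartheta\lesssim\omega^{-1/2}$. Together they give the on-axis cross section at every angle outside the forward cone.

On the axis, the $n$th term of Eq. (22) is proportional to $J_0(\omega b_n\vartheta)$. By part (iii) of the Proposition, its fringes widen strictly with $a$ and with $|Q|$. For $n=1$ this was stated without proof in Ref. [13]. The behavior of the peak follows as well.

**Corollary (glory peak).** *For on-axis incidence,*

$$\frac{d\sigma}{d\Omega}\Big|_{\theta=\pi}=\omega A_1\Big|1+\sum_{n\ge2}(-1)^{n-1}\sqrt{A_n/A_1}\;e^{i\omega(\Phi_n-\Phi_1)}\Big|^2+O(\omega^{1/2}\ln\omega). \tag{24}$$

*For large $\omega$ the peak lies between $0.006\,\omega A_1$ and $3.7\,\omega A_1$.*

*Moreover, let $\beta=a^2$ or $\beta=Q^2$ range over a compact subextremal interval, with the other parameter fixed. There is $T$ such that, for all large $\omega$, the peak is not monotonic in $\beta$ on any subinterval of length $T/\omega$.*

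*Proof.* Equation (24) and the two bounds follow from Theorem 1 and part (ii) of the Proposition.

Put $\beta=\beta_0+t/\omega$ and $\nu_n=-\partial_\beta(\Phi_n-\Phi_1)$. By Eq. (15), $0<\nu_2<\nu_3<\cdots$. Uniformly in $\beta_0$ and for bounded $t$,

$$\ln\frac{d\sigma/d\Omega}{\omega A_1(\beta_0)}=2\operatorname{Re}\ln\Big(1+\sum_{n\ge2}q_ne^{-i\nu_nt}\Big)+o(1),\qquad |q_n|=\sqrt{A_n/A_1}.$$

Since $\sum|q_n|<0.92$, the logarithm has an absolutely convergent expansion. Its lowest frequency is $\nu_2$, with coefficient $q_2\neq0$. All other frequencies are at least $\min(2\nu_2,\nu_3)$.

The mean over $[0,T]$ of the left side times $e^{i\nu_2t}$ is therefore $q_2+O(1/T)+o(1)$. For a bounded monotonic function this mean would be $O(1/T)$. Taking $T$ large gives a contradiction. ∎

At high frequency, the oscillation of the peak is thus a beat between windings. Its leading relative amplitude is $2\sqrt{A_2/A_1}$, which does not decrease with $\omega$. For example, a second ray with $1\%$ of the intensity of the first would modulate the peak by about $20\%$.

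Equation (22) also shows that a tilt acts on two separate scales.

1. **Separation, at $\gamma\sim1/\omega$.** The $n$th glory is centered on the backward direction rotated about the spin axis by $\varphi_n$. Its distance from the first glory is $2\gamma|\sin[(\varphi_n-\varphi_1)/2]|$. Once this is much larger than the width $1/(\omega b_1)$, its beat with the first peak disappears.

2. **Astigmatism, at $\gamma\sim\omega^{-1/2}$.** Each pattern with $\chi_n\ne0$ loses its circular symmetry.

To make the second effect explicit, suppose that $\omega\gamma\to\infty$ with $\omega\gamma^2$ bounded, and that $\varphi_n-\varphi_1\notin2\pi\mathbb Z$ for $n\ge2$. We have $\mathcal J(0,\eta)=e^{i\eta/2}J_0(\eta/2)$, while $\mathcal J\to0$ as $|\mathbf X|\to\infty$. By dominated convergence, the intensity at the center of the first glory is

$$\frac{d\sigma}{d\Omega}=\omega A_1\left[J_0^2\!\left(\tfrac14\omega b_1^2\chi_1\gamma^2\right)+o(1)\right]. \tag{25}$$

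Whenever $\chi_1\neq0$, this center is dark, to leading order, at a sequence of tilts. For $a=0$ we have $\varphi_n=\chi_n=0$, and Eq. (22) depends only on $|\mathbf x-\mathbf y|$, as spherical symmetry requires.

## 6. Final remarks

We have obtained the high-frequency on-axis cross section of every subextremal Kerr-Newman BH in terms of geodesic integrals, with error bounds. The widening of the glory fringes and the non-monotonic peak, observed numerically in Ref. [13], hold in this limit throughout the parameter space. The one-ray formula misses the oscillation of the peak even as $\omega\to\infty$. For small tilts, Eq. (22) gives the frame-dragged position of the glory seen in Ref. [8], and also its shape.

Our glory formula does not cover extremal BHs or tilts that stay fixed as $\omega\to\infty$. We have not optimized the exponent $c$, determined the sign of $\chi_n$, or evaluated the error constants, so we make no claim about accuracy at $\omega M\sim1$.

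## Appendix A. Convergence of the series reduction technique

The method of Refs. [13,14] expands $(1-\mathbf k\cdot\mathbf k_0)^Nf$ in spherical harmonics. Stratton et al. [14] showed its convergence for Schwarzschild BHs, using the Coulomb form of the phase shifts at large $l$, and asked about rotating BHs at arbitrary incidence. The argument below parallels the microlocal description of scattering matrices in Ref. [22].

**Theorem 3.** *For every subextremal Kerr-Newman BH, every $\omega>0$ and every $\mathbf k_0$, the scalar amplitude $f$ is smooth for $\mathbf k\neq\mathbf k_0$. For $N\ge2$ the reduced series converges absolutely and uniformly.*

*Proof.* The prefactor annihilates the delta term in Eq. (3), and any finite set of modes gives a smooth function. It remains to treat the blocks $f_\Lambda$ of Lemma 2 for large $\Lambda$.

At fixed $\omega$ we have $1/\Lambda=O(h_\Lambda)$. The remainder in Eq. (18) can then be absorbed in the amplitude, and the potential in $P/\Lambda^2$ is $O(h_\Lambda^2)$. The canonical map of each block is therefore exactly antipodal. After the substitution $\mathbf x=-\mathbf k$, the block is a semiclassical pseudodifferential operator with uniformly bounded, compactly supported symbol. For all $j$ and $K$, its kernel obeys

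$$|\nabla^jf_\Lambda|\le C_{jK}\,\Lambda^{2+j}\left(1+\Lambda|\mathbf k-\mathbf k_0|\right)^{-K}.$$

Summing over dyadic $\Lambda$ proves smoothness away from $\mathbf k_0$.

The Sobolev $H^2$ norm of $(1-\mathbf k\cdot\mathbf k_0)^Nf_\Lambda$ is $O(\Lambda^{3-2N})$, which is summable for $N\ge2$. The spherical-harmonic series of an $H^2$ function converges absolutely and uniformly, by the Cauchy-Schwarz inequality and $\sum_l(2l+1)(l+1)^{-4}<\infty$. ∎
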